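# Decoupling cosmological perturbations on slices with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the scalar, vector and tensor sectors of cosmological perturbation theory decouple exactly on spatial slices with boundary. The slice may be any compact Einstein manifold with boundary, of any dimension $m\ge3$, curvature and topology, and no boundary condition is placed on the perturbations. Every smooth solution of the linearized Einstein equations has potentials that obey the standard equations, with no mixing terms. The potentials are chosen on one slice and carried to the others by a formula that is local in space. We also prove that no linear decomposition of the metric performed slice by slice can achieve this. For single field inflation we obtain one unmodified Mukhanov–Sasaki equation, and we identify the remaining ambiguity with the space of adiabatic modes.

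## 1 Introduction

Cosmological perturbation theory usually begins by writing a traceless symmetric tensor on an $m$-dimensional spatial slice as

$$t_{ij}=\Big(\nabla_i\nabla_j-\frac{g_{ij}}m\nabla^2\Big)f+\nabla_{(i}V_{j)}+T_{ij},\qquad \nabla^iV_i=0,\quad\nabla^iT_{ij}=0,\quad g^{ij}T_{ij}=0. \tag{1.1}$$

On a closed Einstein manifold the three terms are unique, so the linearized Einstein equations separate into scalar, vector and tensor (SVT) systems [2–5]. On a slice with boundary a single tensor can be of all three types, and this argument fails.

Kutluk [1] used the Hodge–Morrey theorem to obtain a decomposition on Ricci flat manifolds with boundary and trivial cohomology, and applied it to flat FLRW backgrounds. The resulting equations still mix the sectors, and [1] asks for a systematic procedure and for other topologies. Hack [6] split fields without decay on $\mathbb R^3$ and noted the overlap of the sectors. The sectors can be isolated locally by applying further derivatives [7]. Phelps, Amarasinghe and Mannheim [8] found that, without boundary conditions, the equations in general separate only at this higher derivative level. In a four-dimensional variant on de Sitter space they restored the separation by special initial conditions. Recent work on localized sources avoids the SVT projection altogether [9].

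We show that the potentials can always be chosen so that the equations themselves separate. The idea of obtaining potentials by integration in time comes from the completeness proofs of Duhem and Somigliana for the Lamé potentials of elasticity; see [10]. What makes it work here is that all ambiguities of (1.1) are annihilated by one cubic polynomial in the Laplacian. On these ambiguities every isotropic evolution equation is an ordinary differential equation.

Section 2 collects definitions. Section 3 gives a decomposition with no assumption on curvature or topology, and controls the ambiguity on Einstein manifolds. In section 4 we carry a decomposition along an evolution equation. Section 5 contains the main results: the decoupling theorem 5.1, and theorem 5.2, which excludes slice-by-slice decompositions. In section 6 we apply them to inflation and adiabatic modes.

## 2 Manifolds with boundary and the Lichnerowicz Laplacian

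By a $\partial$-manifold we mean a compact connected Riemannian manifold $(M,g)$ of dimension $m\ge3$ with smooth nonempty boundary. All fields are smooth up to the boundary. Fields of rank 0, 1 and 2 are functions, one-forms and traceless symmetric tensors. A divergence-free field of rank 2 is called TT. We write

$$(LY)_{ij}=\nabla_{(i}Y_{j)}-\frac{g_{ij}}m\operatorname{div}Y,\qquad \diamondsuit f=L\nabla f,\qquad(\operatorname{div}t)_j=\nabla^it_{ij}.$$

Except in theorem 3.1(a), $M$ is Einstein, with $R_{ij}=(m-1)Kg_{ij}$. Let $\Delta$ be the Lichnerowicz Laplacian with the sign of $\nabla^2$:

$$\Delta f=\nabla^2f,\qquad \Delta Y=\nabla^2Y-(m-1)KY,\qquad \Delta t_{ij}=\nabla^2t_{ij}+2R_{ikjl}t^{kl}-2(m-1)Kt_{ij}.$$

On an Einstein manifold $\Delta$ commutes with the gradient, with $L$ and with $\operatorname{div}$ [11]. We set

$$\mathsf b=\Delta+mK,\qquad\mathsf c=\Delta+2(m-1)K,\qquad\Theta=\Delta\,\mathsf b\,\mathsf c=\theta(\Delta), \tag{2.1}$$

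so that $\theta$ is a monic cubic polynomial, and

$$2(m-1)\mathsf b-m\mathsf c=(m-2)\Delta. \tag{2.2}$$

Commuting derivatives gives

$$\operatorname{div}LY=\tfrac12\mathsf cY+\tfrac{m-2}{2m}\nabla\operatorname{div}Y,\qquad \operatorname{div}\diamondsuit f=\tfrac{m-1}m\nabla\mathsf bf,\qquad \operatorname{div}\operatorname{div}LY=\tfrac{m-1}m\mathsf b\operatorname{div}Y. \tag{2.3}$$

We need two analytic facts, proved in appendix A.

**Lemma 2.1.** *For every real $\mu$, the operator $\Delta+\mu$ has a continuous linear right inverse on smooth fields of each rank.*

**Lemma 2.2.** *There is a rank-2 field $t_0$ with $\mathsf bt_0=0$ and $\diamondsuit\operatorname{div}\operatorname{div}t_0\neq0$.*

The symbols $\mathsf b^{-1}$, $\mathsf c^{-1}$ and $\Theta^{-1}$ denote fixed right inverses. We never assume that they commute with other operators.

## 3 A decomposition theorem without topological assumptions

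First let the metric be arbitrary. York's decomposition holds with Dirichlet conditions [12]: every rank-2 field is uniquely $t=LY+T$, with $Y|_{\partial M}=0$ and $T$ TT. Since $\int\operatorname{div}Y=0$, the Neumann problem

$$\nabla^2f=\operatorname{div}Y,\qquad\partial_\nu f=0,\qquad\textstyle\int f=0$$

has a unique solution, where $\nu$ is the unit normal. Then $V=Y-\nabla f$ is divergence-free, and (1.1) holds with

$$(\nabla f+V)|_{\partial M}=0,\qquad V(\nu)=0,\qquad\textstyle\int f=0. \tag{3.1}$$

Conversely, if a decomposition satisfies (3.1), then $\nabla f+V$ is the above $Y$ and $f$ solves the same Neumann problem. Hence it is unique.

The conditions in [1, theorem 3.1] are different, and they do not always give uniqueness. On a flat ellipsoid with unequal axes $r_i$, the function $f=\sum_i(x^i/r_i)^2-1$ vanishes on the boundary, while $\diamondsuit f$ is a nonzero constant tensor and hence TT.

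Now let $M$ be Einstein, and drop all boundary conditions. The *potentials* for a field of rank 0, 1 or 2 are $f$, $(f,V)$ or $(f,V,T)$, where $\operatorname{div}V=0$ and $T$ is TT. The field they represent is

$$Jf=f,\qquad J(f,V)=\nabla f+V,\qquad J(f,V,T)=\diamondsuit f+LV+T.$$

We construct a differential operator that inverts $J$ up to $\Theta$. For a one-form put $Y^\perp=\Delta Y-\nabla\operatorname{div}Y$. This is divergence-free, vanishes for gradients, and equals $\Delta Y$ when $\operatorname{div}Y=0$. For a rank-2 field put

$$\Pi t=\mathsf{bc}\,t-2\mathsf bL\operatorname{div}t+\tfrac{m-2}{m-1}\diamondsuit\operatorname{div}\operatorname{div}t. \tag{3.2}$$

Up to normalization, this is Delay's operator for producing TT tensors; see [13]. Substituting (2.3) gives

$$\operatorname{div}\Pi t=0,\qquad\Pi LY=0,\qquad\Pi T=\mathsf{bc}\,T\quad\text{for TT }T. \tag{3.3}$$

Define a map from fields to potentials by

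$$Qf=\Theta f,\qquad QY=\big(\mathsf{bc}\operatorname{div}Y,\ \mathsf{bc}\,Y^\perp\big),\qquad Qt=\Big(\tfrac m{m-1}\mathsf c\operatorname{div}\operatorname{div}t,\ 2\mathsf b(\operatorname{div}t)^\perp,\ \Delta\Pi t\Big). \tag{3.4}$$

In ranks 0 and 1 it is immediate that $JQ=\Theta$ and $QJ=\Theta$. In rank 2,

$$JQt=\Theta t+\frac{m\mathsf c-2(m-1)\mathsf b+(m-2)\Delta}{m-1}\,\diamondsuit\operatorname{div}\operatorname{div}t=\Theta t$$

by (2.2). Moreover, (2.3) and (3.3) give

$$Q\diamondsuit f=(\Theta f,0,0),\qquad QLV=(0,\Theta V,0),\qquad QT=(0,0,\Theta T).$$

We collect these results.

> **Theorem 3.1.**
> (a) On any $\partial$-manifold, every traceless symmetric tensor has a unique decomposition (1.1) satisfying (3.1).
>
> (b) On an Einstein $\partial$-manifold, $JQ=\Theta$ and $QJ=\Theta$. Thus $Q\Theta^{-1}$ is a continuous right inverse of $J$, and $\Theta$ annihilates $\ker J$.

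Part (a) is a direct consequence of known results. Part (b) is what we use below.

## 4 Carrying a decomposition in time

Let $u$ be a finite list of fields depending on a time $\eta$ in an open interval $I$. A prime denotes $\partial_\eta$. The operators $J$ and $Q$ act on lists entry by entry.

We call an operator on such lists *isotropic* if its entries are finite sums of products of $\Delta$, the gradient, $L$ and $\operatorname{div}$, with coefficients that are smooth functions of $\eta$. To each such expression $A$ we assign an operator $\hat A$ on potentials by the rules

$$\begin{gathered}\hat\Delta=\Delta,\qquad\hat\nabla f=(f,0),\qquad\hat L(f,V)=(f,V,0),\\ \widehat{\operatorname{div}}(f,V)=\Delta f,\qquad\widehat{\operatorname{div}}(f,V,T)=\big(\tfrac{m-1}m\mathsf bf,\ \tfrac12\mathsf cV\big).\end{gathered} \tag{4.1}$$

By (2.3),

$$AJ=J\hat A. \tag{4.2}$$

The operator $\hat A$ is block diagonal, with a scalar, a vector and a tensor block. Each block is a matrix of polynomials in $\Delta$. These are the usual mode equations, with the Laplacian in place of its eigenvalue.

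Suppose that $u$ solves $u'=Au+Bn$, where $A$ and $B$ are isotropic and $n$ is a list of prescribed fields. Choose smooth potentials $\hat n$ for $n$, and potentials $w_0$ for $u(\eta_0)$. Put $s=\hat B\hat n$. We look for potentials $w$ such that

$$w'=\hat Aw+s,\qquad Jw=u,\qquad w(\eta_0)=w_0. \tag{4.3}$$

Let $\mathfrak A$ be the algebra of block diagonal matrices with entries in $\mathbb R[\lambda]/(\theta)$, where $\lambda$ stands for $\Delta$. It is finite dimensional. Therefore $\hat A$ has a smooth propagator $X(\eta,\tau)\in\mathfrak A$, with

$$\partial_\eta X=\hat A(\eta)X,\qquad\partial_\tau X=-X\hat A(\tau),\qquad X(\eta,\eta)=1\qquad\text{in }\mathfrak A.$$

Represent $X$ by polynomials of degree at most two. Division by $\theta$ then defines a polynomial matrix $R(\eta,\tau)$, with smooth coefficients, by

$$\partial_\tau X+X\hat A(\tau)=\theta R. \tag{4.4}$$

We regard $X$ and $R$ as differential operators by setting $\lambda=\Delta$.

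**Uniqueness.** If $w$ satisfies (4.3), then $\Theta w=QJw=Qu$. By (4.4), $\partial_\tau\big(Xw(\tau)\big)=RQu+Xs$. Integrating,

$$w(\eta)=X(\eta,\eta_0)w_0+\int_{\eta_0}^\eta\big[R(\eta,\tau)Qu(\tau)+X(\eta,\tau)s(\tau)\big]\,d\tau. \tag{4.5}$$

**Existence.** Since $\Theta$ annihilates $\ker J$, each element of $\mathfrak A$ is well defined on $\ker J$. The elements that map $\ker J$ into itself form a subalgebra containing the identity. By (4.2) this subalgebra contains every $\hat A(\eta)$, so it also contains $X(\eta,\tau)$.

Take the smooth potentials $\tilde w=Q\Theta^{-1}u$, and set $r=\tilde w'-\hat A\tilde w-s$. Then $Jr=u'-Au-Bn=0$. Also $w_0-\tilde w(\eta_0)\in\ker J$. Hence

$$e(\eta)=X(\eta,\eta_0)\big(w_0-\tilde w(\eta_0)\big)-\int_{\eta_0}^\eta X(\eta,\tau)r(\tau)\,d\tau$$

lies in the closed subspace $\ker J$ and satisfies $e'=\hat Ae-r$. It follows that $w=\tilde w+e$ solves (4.3).

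> **Theorem 4.1.** Let $u$ be a smooth solution of an isotropic system $u'=Au+Bn$ on $I\times M$, and fix smooth potentials for $n$. Every choice of potentials for $u(\eta_0)$ extends uniquely to smooth potentials for $u$ that solve the decoupled system $w'=\hat Aw+\hat B\hat n$. The extension is given by (4.5).

No boundary condition, hyperbolicity or well-posedness has been used. By (4.5), $w(\eta,x)$ depends only on finitely many derivatives of $w_0$, $u$ and $\hat n$ at the same spatial point $x$.

Isotropy alone would not suffice. In flat space $Y=x^1x^2\,dx^1$ solves $\Delta Y=0$. It is not a sum of a gradient solution and a divergence-free solution, because $\nabla\operatorname{div}Y\ne0$.

## 5 Cosmological perturbations on Einstein slices with boundary

### 5.1 Perturbative fields

We use conformal time, $\mathcal H=a'/a$, and units in which $G_{\mu\nu}=T_{\mu\nu}$. Any cosmological constant is included in $T_{\mu\nu}$. The metric is

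$$ds^2=a^2\Big[-(1+2\Phi)d\eta^2+2N_i\,dx^id\eta+\big((1-2\Psi)g_{ij}+2\gamma_{ij}\big)dx^idx^j\Big],$$

with $\gamma$ traceless. The matter perturbations are

$$\delta T^0{}_0=-\rho,\qquad\delta T^0{}_i=q_i,\qquad\delta T^i{}_j=p\,\delta^i_j+\Sigma^i{}_j,$$

with $\Sigma$ traceless. The background satisfies $a^2(\bar\rho+\bar p)=(m-1)(\mathcal H^2-\mathcal H'+K)$. Define

$$\kappa=\Psi'+\mathcal H\Phi+\tfrac1m\operatorname{div}N,\qquad\sigma=\gamma'-LN, \tag{5.1}$$

and abbreviate $\mathcal R=(m-1)\mathsf b\Psi+\operatorname{div}\operatorname{div}\gamma$. The linearized Einstein equations (appendix B) are

$$\kappa'+(m-1)\mathcal H\kappa+\big(\mathcal H'-\mathcal H^2+\tfrac1m\Delta\big)\Phi-\tfrac{m-2}{m(m-1)}\mathcal R=\tfrac{a^2p}{m-1}, \tag{5.2}$$

$$\sigma'+(m-1)\mathcal H\sigma-\mathsf c\gamma+2L\operatorname{div}\gamma+\diamondsuit\big((m-2)\Psi-\Phi\big)=a^2\Sigma, \tag{5.3}$$

$$\mathcal R-m(m-1)\mathcal H\kappa=a^2\rho, \tag{5.4}$$

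$$C:=\operatorname{div}\sigma+(m-1)\nabla\kappa+a^2q=0. \tag{5.5}$$

Let $\chi$ be a finite list of matter variables, and put $u=(\Psi,\gamma,\kappa,\sigma,\chi)$. Let $n$ consist of $\Phi$, $N$ and any external fields. We make the following assumptions on the matter.

1. The matter equations give $\chi'$ as an isotropic expression in $(u,n)$.
2. The quantities $\rho$, $p$ and $\Sigma$ are isotropic expressions in $(u,n)$, and $q$ is an isotropic expression in $\chi$.
3. After $\chi'$ is eliminated, momentum conservation holds identically:

$$q'+(m+1)\mathcal Hq+\nabla p+(\bar\rho+\bar p)\nabla\Phi+\operatorname{div}\Sigma=0. \tag{5.6}$$

For a fluid one takes $\chi=(\rho,q)$, evolving by (5.6) and

$$\rho'+m\mathcal H(\rho+p)+\operatorname{div}q=m(\bar\rho+\bar p)(\kappa-\mathcal H\Phi).$$

One can impose an equation of state. Alternatively one can include $p$ and $\Sigma$ in $n$, which gives the arbitrary source considered in [1]. Scalar fields also satisfy the assumptions (section 6.1), as does any finite collection of fluids and scalar fields.

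### 5.2 Decoupling of the linearized Einstein equations

Equations (5.1)–(5.3) and the matter equations form an isotropic system $u'=Au+Bn$. Theorem 4.1 therefore separates them, and it remains to treat the constraints. We denote potentials by superscripts $S$, $V$, $T$. Those of $q$ and $\Sigma$ are obtained from their defining expressions by (4.1).

The Hamiltonian constraint (5.4) has rank 0, where $J$ is the identity. Its hatted form thus holds for any choice of potentials. The hatted momentum constraint reads

$$\hat Cw=\Big(\tfrac{m-1}m\mathsf b\sigma^S+(m-1)\kappa+a^2q^S,\ \ \tfrac12\mathsf c\sigma^V+a^2q^V\Big)=0. \tag{5.7}$$

This does not follow from $C=0$, so we have to arrange it.

**The initial slice.** At $\eta_0$ take any potentials for $\gamma$, and the potentials $Q\Theta^{-1}\chi$ for $\chi$. Every vector potential produced by (3.4) has the form $Z^\perp$, and $\perp$ commutes with $\Delta$. Hence $q^V=Z^\perp$ for some one-form $Z$. Set

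$$\sigma^S=-m\,\mathsf b^{-1}\Big(\kappa+\frac{a^2q^S}{m-1}\Big),\qquad\sigma^V=-2a^2(\mathsf c^{-1}Z)^\perp,\qquad\sigma^T=\sigma-\diamondsuit\sigma^S-L\sigma^V.$$

Then $\sigma^V$ is divergence-free and both expressions in (5.7) vanish. By (2.3), $\operatorname{div}\sigma^T=C=0$. So these are potentials for $\sigma$. No cohomological condition has arisen.

**Other slices.** Eliminate the time derivatives from $C'+(m-1)\mathcal HC$ using the evolution equations. The result is an isotropic expression $D$ in $(u,n)$. Appendix B shows that it equals $a^2$ times the left side of (5.6), so $D$ is the zero operator and $J\hat D=0$.

The vector block of $\hat D$ vanishes because $J(0,V)=V$. For the scalar block, use $\hat D\Theta=\Theta\hat D=QJ\hat D=0$ and the fact that $\Theta$ is onto on functions. There is no tensor block, since $D$ takes values in one-forms. Thus $\hat D=0$.

Along the potentials given by theorem 4.1 we therefore have

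$$(\hat Cw)'+(m-1)\mathcal H\,\hat Cw=0.$$

Consequently (5.7) holds at all times if it holds at $\eta_0$.

**Summary of the equations.** Put $\psi=\Psi+\frac1m\Delta\gamma^S$. Applying (4.1) and (2.2) gives the following systems.

*Scalars.* With $\kappa=\Psi'+\mathcal H\Phi+\frac1m\Delta N^S$ and $\sigma^S=\gamma^{S\prime}-N^S$,

$$(m-1)(\mathsf b\psi-m\mathcal H\kappa)=a^2\rho, \tag{5.8}$$

$$(m-1)\big(\kappa+\tfrac1m\mathsf b\sigma^S\big)=-a^2q^S, \tag{5.9}$$

$$\kappa'+(m-1)\mathcal H\kappa+\big(\mathcal H'-\mathcal H^2+\tfrac1m\Delta\big)\Phi-\tfrac{m-2}m\mathsf b\psi=\tfrac{a^2p}{m-1}, \tag{5.10}$$

$$\sigma^{S\prime}+(m-1)\mathcal H\sigma^S+(m-2)\psi-\Phi=a^2\Sigma^S. \tag{5.11}$$

*Vectors.* With $\sigma^V=\gamma^{V\prime}-N^V$,

$$\mathsf c\sigma^V=-2a^2q^V,\qquad\sigma^{V\prime}+(m-1)\mathcal H\sigma^V=a^2\Sigma^V. \tag{5.12}$$

*Tensors.*

$$\mathcal W\gamma^T:=\gamma^{T\prime\prime}+(m-1)\mathcal H\gamma^{T\prime}-\mathsf c\gamma^T=a^2\Sigma^T. \tag{5.13}$$

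These are the standard equations [2, 3], with no outer derivatives and no mixing terms. We have proved our main result.

> **Theorem 5.1.** Let $M$ be any Einstein $\partial$-manifold, and let the matter be as in section 5.1. Let $(u,n)$ be any smooth solution of the linearized Einstein and matter equations on $I\times M$. Fix smooth potentials for $n$.
>
> (a) There are smooth potentials for $u$ that satisfy (5.8)–(5.13) and the hatted matter equations. In particular, the solution is the sum of a scalar, a vector and a tensor solution.
>
> (b) Restriction to $\eta_0$ is a bijection from the set of all such potentials to the set of potentials for $u(\eta_0)$ that satisfy (5.7). Its inverse is (4.5).

Theorems 4.1 and 5.1 also hold on connected noncompact Einstein manifolds, with no condition at infinity. Indeed, compactness was used only to solve equations for $\Delta+\mu$ with right sides depending smoothly on $\eta$. On a connected noncompact manifold, an elliptic operator whose transpose has unique continuation is onto on smooth sections [14]. A surjection of Fréchet spaces remains onto on smooth one-parameter families [15, chapters 43–44 and 50].

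### 5.3 Gauge transformations

A vector field with time component $\alpha$ and spatial part $\xi$ acts by

$$\delta\Phi=\alpha'+\mathcal H\alpha,\qquad\delta N=\xi'-\nabla\alpha,\qquad\delta\Psi=-\mathcal H\alpha-\tfrac1m\operatorname{div}\xi,\qquad\delta\gamma=L\xi. \tag{5.14}$$

We place no restriction on it at the boundary. Writing $\xi=\nabla\xi^S+\xi^V$ and applying (4.1), we find

$$\delta\psi=-\mathcal H\alpha,\qquad\delta\sigma^S=\alpha,\qquad\delta\kappa=\big(\mathcal H^2-\mathcal H'-\tfrac1m\Delta\big)\alpha,\qquad\delta q^S=-(\bar\rho+\bar p)\alpha.$$

The potentials $\sigma^V$, $q^V$, $\gamma^T$ and those of $\Sigma$ are unchanged. Equations (5.8) and (5.10) are invariant because they are the original rank-0 equations. The others are invariant by substitution. The Bardeen fields take their usual form,

$$\Phi_B=\Phi-\sigma^{S\prime}-\mathcal H\sigma^S,\qquad\Psi_B=\psi+\mathcal H\sigma^S.$$

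### 5.4 Slice-by-slice decompositions

Formula (4.5) involves the history of the solution. We now show that it cannot be replaced by a decomposition of $\gamma$ on each slice, however the boundary conditions are chosen. Let the matter be perfect fluids and scalar fields, or the arbitrary source of section 5.1.

Any linear decomposition of the form (1.1) defines linear maps $\mathsf P_\eta$ such that

$$\mathsf P_\eta t\ \text{is TT},\qquad t-\mathsf P_\eta t\in\operatorname{im}L. \tag{5.15}$$

Suppose that for every solution with $\Sigma=0$, the tensor $\mathsf P_\eta\gamma(\eta)$ is a smooth solution of (5.13). We derive a contradiction from two families of solutions.

First take the pure gauge solutions with $\alpha=0$ and $\xi=\beta(\eta)Y$. Then $\beta\,\mathsf P_\eta LY$ is smooth and annihilated by $\mathcal W$ for every function $\beta$. Choosing $\beta=1$ and then $\beta=(\eta-\eta_1)^2$, and evaluating at $\eta_1$, gives

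$$\mathsf P_\eta L=0. \tag{5.16}$$

Next let $E$ be a finite dimensional space of TT tensors that is invariant under $\Delta$. On $E$ the equation $\mathcal W\gamma=0$ is an ordinary differential equation. Its solutions, with all other perturbations zero, solve the full system. Near any time there are such solutions forming a basis of $E$, so $\mathsf P_\eta|_E$ is smooth in $\eta$. For all of these solutions,

$$0=\mathcal W(\mathsf P\gamma)=\big(\mathsf P''+(m-1)\mathcal H\mathsf P'+\mathsf P\mathsf c-\mathsf c\mathsf P\big)\gamma+2\mathsf P'\gamma'.$$

The values of $\gamma$ and $\gamma'$ at a given time are arbitrary. Hence $\mathsf P'=0$ on $E$, and then

$$\mathsf P\Delta=\Delta\mathsf P\quad\text{on }E. \tag{5.17}$$

Finally take $t_0$ from lemma 2.2, and solve $\mathsf{bc}\,t_1=t_0$ by lemma 2.1. Put $T_0=\Pi t_0$ and $T_1=\Pi t_1$. Both are TT, and by (3.2),

$$\mathsf{bc}\,T_1=T_0=\tfrac{m-2}{m-1}\diamondsuit\operatorname{div}\operatorname{div}t_0\ne0,\qquad\mathsf bT_0=0.$$

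Thus $E=\mathbb R[\Delta]T_1$ is finite dimensional. The tensor $T_1-\mathsf PT_1$ is TT and lies in $\operatorname{im}L$, so $\mathsf{bc}$ annihilates it by (3.3). Using (5.17) and then (5.16),

$$T_0=\mathsf{bc}\,T_1=\mathsf{bc}\,\mathsf PT_1=\mathsf PT_0=0,$$

which is a contradiction. In a flat domain one can simply use $T_0=dx^1dx^2$ and $T_1=\frac1{24}(x^3)^4T_0$.

> **Theorem 5.2.** On an Einstein $\partial$-manifold, with matter as above, no family of linear maps $\mathsf P_\eta$ satisfying (5.15) sends the field $\gamma$ of every solution with $\Sigma=0$ to a solution of the tensor equation (5.13).

The maps may be nonlocal, time dependent or discontinuous. In particular, no further linear refinement of the decompositions in [1] can produce the standard tensor equation.

## 6 Application to inflation and adiabatic modes

### 6.1 Single field inflation

Let the matter be a scalar field $\bar\varphi+\varphi$ with potential $U$, and assume $\bar\varphi'\ne0$ on $I$. We take $\chi=(\varphi,\varpi)$, with

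$$\varphi'=\varpi+\bar\varphi'\Phi,\qquad\varpi'+(m-1)\mathcal H\varpi=(\Delta-a^2U_{,\varphi\varphi})\varphi+m\bar\varphi'\kappa+(\bar\varphi''-\mathcal H\bar\varphi')\Phi,$$

$$a^2\rho=\bar\varphi'\varpi+a^2U_{,\varphi}\varphi,\qquad a^2p=\bar\varphi'\varpi-a^2U_{,\varphi}\varphi,\qquad a^2q=-\bar\varphi'\nabla\varphi,\qquad\Sigma=0.$$

Identity (5.6) follows from the background equation $\bar\varphi''+(m-1)\mathcal H\bar\varphi'+a^2U_{,\varphi}=0$.

Here $q^V=0$, so in section 5.2 we may take $Z=0$ and hence $\sigma^V(\eta_0)=0$. By (5.12), $\sigma^V$ stays zero. The vector part is then the pure gauge solution generated by $\xi=\gamma^V$. The transformation $\alpha=-\sigma^S$, $\xi^S=-\gamma^S$ puts the scalar part in Newtonian gauge, $N^S=\gamma^S=0$.

Let $v=\varphi/\bar\varphi'$ and $\omega=\bar\varphi'^2/(m-1)=\mathcal H^2-\mathcal H'+K$. Equations (5.11), (5.9) and (5.8) become

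$$\Phi=(m-2)\Psi,\qquad\Psi'+\mathcal H\Phi=\omega v,\qquad v'+\mathcal Hv=\Phi+\frac{\mathsf b\Psi}{\omega}. \tag{6.1}$$

Conversely, (6.1) gives (5.10) by substitution. The scalar field equation then follows from the contracted Bianchi identity, since $\bar\varphi'\neq0$.

For $K=0$ and $\mathcal H\ne0$, put

$$\zeta=\Psi+\mathcal Hv,\qquad y=a^{m-1}\Psi/\mathcal H,\qquad z^2=a^{m-1}\omega/\mathcal H^2.$$

Then (6.1) gives $y'=z^2\zeta$ and $z^2\zeta'=\Delta y$, so that

$$\zeta''+2\frac{z'}z\zeta'-\Delta\zeta=0. \tag{6.2}$$

This is the Mukhanov–Sasaki equation for the whole of $\zeta$. The decomposition in [1] leads to two copies of it, one modified by an undetermined function of time. With the potentials of theorem 5.1 that function does not occur.

### 6.2 Adiabatic modes as the remaining ambiguity

Let $\mathscr S$ be the space of solutions of (6.1), and let $\mathscr T$ be the space of TT solutions of $\mathcal W\gamma^T=0$. By section 6.1, every solution is gauge equivalent to the sum of an element of $\mathscr S$ and an element of $\mathscr T$. We now determine when such a sum is pure gauge.

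Suppose it is generated by $(\alpha,\xi)$. Its shift vanishes, $L\xi$ is TT, and $v=\alpha$. Inserting (5.14) into the first two equations of (6.1) gives

$$\xi'=\nabla\alpha,\qquad\operatorname{div}L\xi=0,\qquad\mathsf b\alpha=0,\qquad\alpha'+(m-1)\mathcal H\alpha+\tfrac{m-2}m\operatorname{div}\xi=0. \tag{6.3}$$

Conversely, assume (6.3). The rank-0 fields of the pure gauge solution then satisfy (5.9) and (5.11). They also satisfy the rank-0 equations, to which the TT tensor $L\xi$ does not contribute. So they define an element of $\mathscr S$. The remainder $L\xi$ is a difference of two solutions, and hence belongs to $\mathscr T$.

Let $\mathscr A$ be the solution space of (6.3). Its elements are parametrized by initial data satisfying

$$\mathsf b\alpha_0=0,\qquad\operatorname{div}L\xi_0=0. \tag{6.4}$$

To see this, put $\vartheta=\operatorname{div}\xi$. The pair $(\alpha,\vartheta)$ must solve the ordinary differential equations

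$$\vartheta'=-mK\alpha,\qquad\alpha'+(m-1)\mathcal H\alpha=-\tfrac{m-2}m\vartheta.$$

By (2.3) and (6.4), both functions start in $\ker\mathsf b$, so they remain there. Then $\xi=\xi_0+\int_{\eta_0}^\eta\nabla\alpha$ has divergence $\vartheta$ and satisfies $\operatorname{div}L\xi=0$. This gives a unique solution of (6.3).

An element of $\mathscr A$ generates the zero perturbation exactly when $\alpha=0$ and $\xi$ is a time independent Killing field of $M$. We obtain the following description of all solutions.

> **Theorem 6.1.** For single field inflation with $\bar\varphi'\neq0$ on any Einstein $\partial$-manifold, the sequence
> $$0\to\operatorname{Kill}(M)\to\mathscr A\to\mathscr S\oplus\mathscr T\to\frac{\{\text{solutions}\}}{\{\text{pure gauge solutions}\}}\to0$$
> is exact.

The elements of $\mathscr A$ are Weinberg's adiabatic modes [16], together with their generalizations on flat [17, 18] and curved [19] backgrounds. The modes themselves are known. Theorem 6.1 shows that they are exactly the ambiguity in separating a solution into a scalar perturbation and a gravitational wave. For these modes $\Psi=-\mathcal H\alpha-\vartheta/m$ lies in $\ker\mathsf b$. Therefore $\mathsf b\Psi_B$ is determined by the solution, although $\Psi_B$ is not.

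As an example, let $K=0$ and let $h$ be harmonic with $\diamondsuit h\neq0$. The perturbation whose only nonzero component is $N=a^{1-m}\nabla h$ is a solution of the kind studied in [1, section 6.2]. It is not pure gauge, because $\varphi=0$ would force $\alpha=0$ and hence $\sigma=0$. It is gauge equivalent both to the scalar solution with $\Psi=-\mathcal Ha^{1-m}h$ and to the tensor solution $\gamma^T=-\diamondsuit h\int a^{1-m}d\eta$. These two descriptions differ by an adiabatic mode.

## 7 Discussion

We have shown that the standard scalar, vector and tensor equations describe every smooth solution on a slice with boundary, for any Einstein curvature and any topology. This includes the shells and punctured spheres needed for the matching problems proposed in [1]. The freedom in choosing the potentials of the dynamical fields is used up on a single slice. By theorem 5.2, imposing a fixed linear choice on every slice necessarily spoils the separation.

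The three parts of a solution need not separately satisfy a physical boundary condition obeyed by their sum. As in elasticity, a wall can convert one type of wave into another. Our result places all such coupling in the boundary conditions, and removes it from the equations in the interior.

We have treated smooth solutions, with finitely many matter fields of rank at most two. An untruncated Boltzmann hierarchy would require a separate argument, because the finite dimensional algebra of section 4 is not available for it.

## Appendix A Some analytic facts

**Proof of lemma 2.1.** Embed $M$ in its double $\tilde M$, and extend the metric smoothly. The extension need not be Einstein. Extend $\Delta+\mu$ to an operator $D_0$ equal to $\nabla^2$ plus a symmetric endomorphism. Choose a smooth function $\beta\ge0$, not identically zero and supported in $\tilde M\setminus M$. Then $D_1=D_0+i\beta$ is elliptic of index zero.

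If $D_1t=0$, the imaginary part of $\int\langle\bar t,D_1t\rangle$ gives $\beta t=0$. So $t$ vanishes on an open set. Unique continuation for second order elliptic systems with scalar principal part [20] gives $t=0$. Thus $D_1$ is invertible on smooth sections and on distributions.

Let $\mathsf E$ be a continuous linear extension operator from $M$ to $\tilde M$ [21]. Then $t\mapsto\operatorname{Re}\big(D_1^{-1}\mathsf Et\big)\big|_M$ is the required right inverse. ∎

**Proof of lemma 2.2.** Construct $D_1$ for $\mathsf b$ on rank-2 fields. It equals its own transpose. Fix an interior point $x$ and an orthonormal frame there, and let $e=\operatorname{diag}(1,-1,0,\dots,0)$. Consider the distribution

$$\ell(t)=\big\langle e,(\diamondsuit\operatorname{div}\operatorname{div}t)(x)\big\rangle.$$

Suppose that $\ell$ vanishes on all solutions of $\mathsf bt=0$ on $M$. Then $\ell(D_1^{-1}\phi)=0$ for every smooth $\phi$ supported in $\tilde M\setminus M$. This says that $G=D_1^{-1}\ell$ vanishes on $\tilde M\setminus M$.

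On the connected set $\tilde M\setminus\{x\}$, the distribution $G$ is a smooth solution of $D_1G=0$. By unique continuation it vanishes there. Hence $G$ is a finite combination of derivatives of $\delta_x$.

It follows that the leading symbol of $\ell=D_1G$ is divisible by $k\cdot k$. But this symbol is

$$e(k,k)\Big(k\otimes k-\tfrac1m(k\cdot k)g\Big),$$

which is nonzero at the complex null vector $k=(1,i,0,\dots,0)$. This is a contradiction. ∎

## Appendix B The linearized equations

To first order, the extrinsic curvature of the slices is

$$k^i{}_j=a^{-1}\big[(\mathcal H-\kappa)\delta^i_j+\sigma^i{}_j\big].$$

Insert $h=2\gamma-2\Psi g$ into the variation formula

$$\delta R_{ij}=-\tfrac12\Delta h_{ij}+\nabla_{(i}(\operatorname{div}h)_{j)}-\tfrac12\nabla_i\nabla_j\operatorname{tr}h.$$

The mixed Ricci tensor of the slices then has a perturbation with trace $2\mathcal R/a^2$ and traceless part

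$$a^{-2}\big[(m-2)\diamondsuit\Psi-\mathsf c\gamma+2L\operatorname{div}\gamma\big].$$

The Gauss and Codazzi equations give (5.4) and (5.5). The traceless part of the evolution equation for $k^i{}_j$, with lapse $a(1+\Phi)$, gives (5.3). The Raychaudhuri equation is

$$\kappa'+\mathcal H\kappa+\big(\mathcal H'-\mathcal H^2+\tfrac1m\Delta\big)\Phi=\frac{a^2\big((m-2)\rho+mp\big)}{m(m-1)}.$$

Eliminating $\rho$ by (5.4) gives (5.2).

For the propagation of $C$ we use only (5.2), (5.3) and (2.3). They give

$$\operatorname{div}\big[\sigma'+(m-1)\mathcal H\sigma\big]=a^2\operatorname{div}\Sigma-\tfrac{m-2}m\nabla\mathcal R+\tfrac{m-1}m\nabla\mathsf b\Phi,$$

$$(m-1)\nabla\big[\kappa'+(m-1)\mathcal H\kappa\big]=a^2\nabla p+\tfrac{m-2}m\nabla\mathcal R-(m-1)\nabla\big(\mathcal H'-\mathcal H^2+\tfrac1m\Delta\big)\Phi.$$

Adding these, including the term $a^2q$ of $C$ and using the background equation, we obtain

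$$C'+(m-1)\mathcal HC=a^2\big[q'+(m+1)\mathcal Hq+\nabla p+(\bar\rho+\bar p)\nabla\Phi+\operatorname{div}\Sigma\big].$$
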